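\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathsf m}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bphi}{\bar\varphi}

\title[The digging random walk on groups]{Recurrence and limit shape of the
digging random walk on groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $M$-digging random walk is sent back towards the root during its first
visits to each vertex, and moves like simple random walk afterwards. On trees,
Collevecchio, Huynh and Kious showed that its recurrence is decided by the
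branching-ruin number.

We study this walk on graphs with cycles at all scales. We prove that it has a
recurrent phase on every Cayley graph of polynomial growth of degree $d\ge2$.
In this phase, the range after $n$ steps is asymptotically a ball of the graph
distance, its size has order $n^{d/(d+1)}$, and the local times form a cone.
The proof uses no symmetry. It applies to every graph with volume growth $r^d$
and a Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk which feels, at each vertex, a bounded amount of
attraction towards the place it came from. Can this attraction make the walk
recurrent on a transient graph, and what does the range then look like? For the
once-reinforced random walk on $\Z^d$, Beffara and Sidoravicius conjectured that
strong reinforcement produces recurrence, and the range is predicted to have
size $n^{d/(d+1)}$ and a deterministic shape (see \cite{Be,BP}). Transience at
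weak reinforcement was proved for $d\ge6$ in \cite{EK}, and the lower bound on
the range in \cite{BP}.

On trees, the question of recurrence is well understood. Kious and Sidoravicius
\cite{KS} found a phase transition on some trees of polynomial growth.
Collevecchio, Kious and Sidoravicius \cite{CKS} then identified the critical
reinforcement on every tree $\mathcal T$ as its branching-ruin number
$br_r(\mathcal T)$. A close relative of this process is the $M$-digging random
walk of Volkov \cite{Vo}, which jumps to the parent of a vertex at its first $M$
visits there. It is transient on regular trees of degree at least three
\cite{BS}. Collevecchio, Huynh and Kious \cite{CHK} proved that it is recurrent
if $br_r(\mathcal T)<M+1$ and transient if $br_r(\mathcal T)>M+1$; see \cite{MN}
for more general cookies. The proofs in \cite{CKS,CHK} rest on the fact that the
walk observed along a ray is an autonomous one-dimensional process. This fails
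when the graph has cycles.

In this paper we establish recurrence, the exponent $d/(d+1)$ and the limit
shape for the digging random walk on a large class of graphs with cycles.

\subsection{The $M$-digging random walk on a group}

In a graph rooted at $o$, call \emph{parents} of a vertex $x$ its neighbors which
are closer to $o$, and let $p(x)$ be their number. Put $M$ cookies at $x$ for
each parent. During its first $Mp(x)$ visits to $x$, the walk jumps to a uniformly
chosen parent. At later visits, it jumps to a uniformly chosen neighbor. On a tree
this is Volkov's walk, and for $M=0$ it is simple random walk.

Write $|x|$ for the distance from $o$ to $x$ and $\cR_n=\{X_0,\dots,X_n\}$ for
the range. In a Cayley graph of polynomial growth, balls satisfy
$|B(o,r)|\sim vr^d$ for some $v>0$ and some integer $d$ \cite{Pa,Br}. We have
$d\ge2$ unless the group is virtually cyclic.

\begin{theorem}\label{th:groups}
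Let $G$ be a Cayley graph of degree $\Delta$ with $|B(o,r)|\sim vr^d$, where
$d\ge2$. There exists $M_0$ such that the following holds almost surely for
every $M\ge M_0$, with
\[
a_n=\Big(\frac{(d+1)\,n}{M\Delta v}\Big)^{1/(d+1)}.
\]
\begin{enumerate}
\item The $M$-digging random walk visits every vertex infinitely often.
\item For every $\varepsilon>0$ and all large $n$,
\[
B(o,(1-\varepsilon)a_n)\subset\cR_n\subset B(o,(1+\varepsilon)a_n).
\]
In particular $|\cR_n|\sim va_n^d$.
\item Uniformly in $x$, the number of visits to $x$ before time $n$ is
$M\Delta\,(a_n-|x|)_++o(a_n)$.
\end{enumerate}
\end{theorem}

For instance, on the discrete Heisenberg group the range has size of order
$n^{4/5}$ and, by \cite{Pa}, its limit shape is a Carnot--Carath\'eodory ball.
Theorem~\ref{th:main} below gives polynomial error terms and needs no group
structure.

\subsection{Relation to earlier work}

The closest results concern the centrally excited random walk on $\Z^d$, which
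is pushed towards the origin at its first visit to each site. Kozma announced
its recurrence and asked for a shape theorem \cite{Ko}. Shape theorems were
recently proved by Nguyen \cite{Ng}, by Singh \cite{Si}, and by Bou-Rabee,
Nguyen, Peres and Singh \cite{BNPS}. These results need only one cookie per
site, but they use the geometry of $\Z^d$. For example, thin excursions are
controlled in \cite{BNPS} with the exponential of a distance function whose
second-order terms are small compared with the push. On a general graph, the
Laplacian of $|x|$ can be of order one and of either sign, and the Green function
is known only up to constants. To our knowledge, neither recurrence nor a shape
theorem was known for such a walk on the Heisenberg group, or on general graphs
roughly isometric to $\Z^d$.

We do not prove the conjecture on the once-reinforced walk. Our argument uses the
fact that the cookies of the digging walk add up to the gradient of a fixed
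function, whereas the effect of reinforcement depends on the order in which the
edges are discovered. We also do not determine the smallest possible $M_0$.

\section{The model}

\subsection{Notation}
Let $G=(V,E)$ be an infinite connected simple graph with root $o$, graph distance
$\dist$ and closed balls $B(x,r)$. For $x\sim y$, put
$\nabla h(x,y)=h(y)-h(x)$. For antisymmetric functions on oriented edges, put
$\ip\theta{\theta'}=\sum_{\{x,y\}\in E}\theta(x,y)\theta'(x,y)$. We write
$\|\nabla h\|_U^2$ for the sum of $(\nabla h)^2$ over the edges with both ends in
$U$, and omit $U$ when $U=V$. The average of $h$ on $U$ is $h_U$. A function $h$
is harmonic at $z$ if $\ip{\nabla h}{\nabla\mathbf 1_z}=0$.

\subsection{Volume growth and the Poincar\'e inequality}
We assume that there are real numbers $d\ge2$ and $C_0$ such that, for all
$x\in V$, $r\ge1$ and $h:V\to\mathbb R$,
\begin{gather}
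C_0^{-1}r^d\le|B(x,r)|\le C_0r^d,\tag{V}\label{V}\\
\sum_{y\in B(x,r)}\big(h(y)-h_{B(x,r)}\big)^2\le C_0r^2\|\nabla h\|_{B(x,3r)}^2.
\tag{P}\label{P}
\end{gather}
By \eqref{V}, degrees are bounded. The value $3$ in \eqref{P} is immaterial
\cite{HK}. On Cayley graphs, \eqref{V} implies \eqref{P} (see \cite{Kl}). The two
conditions together are preserved by rough isometries between graphs of bounded
degree \cite{CSC}. Hence, by \cite{Tr}, they also hold on every vertex-transitive
graph of polynomial growth of degree $d\ge2$.

The letters $C,c$ denote positive constants which depend only on $d$ and $C_0$.
``For $M$ large'' means for $M$ larger than such a constant. In ``for $n$ large'',
the threshold may be random and may depend on $M$.

\subsection{Formal definition of the model}
Let $X_0=o$ and $\mathcal F_n=\sigma(X_0,\dots,X_n)$, and let
$N_n(x)=|\{k<n:X_k=x\}|$. Given $\mathcal F_n$, on $\{X_n=x\}$, the vertex
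$X_{n+1}$ is uniform among the parents of $x$ if $N_n(x)<Mp(x)$, and uniform
among the neighbors of $x$ otherwise. Note that $p(o)=0$.

We measure local times per edge. Put $\kappa_n(o)=M$,
$\kappa_n(x)=\min\{N_n(x)/p(x),M\}$ for $x\ne o$, and
\[
L_n(x)=\frac{(N_n(x)-Mp(x))_+}{\deg x},\qquad
\ell_n=\kappa_n+L_n,\qquad \varphi_n(x)=\ell_n(x)+M|x|.
\]
Then $L_n=(\ell_n-M)_+$ and
\begin{equation}\label{eq:Nl}
0\le \deg(x)\ell_n(x)-N_n(x)\le CM.
\end{equation}
The set $A_n=\{\ell_n\ge M\}$ consists of the vertices with no cookie left. We
drop the index $n$ when the time is fixed.

\section{Main results}

Define $r_n$ by $F(r_n)=n$, where $F(t)=M\sum_{x}\deg(x)(t-|x|)_+$.

\begin{theorem}\label{th:main}
Assume \eqref{V} and \eqref{P}. There exist $M_0$ and $\alpha>0$, depending only
on $d$ and $C_0$, such that for $M\ge M_0$, almost surely, for all large $n$,
\[
B(o,r_n-r_n^{1-\alpha})\subset\cR_n\subset B(o,r_n+r_n^{1-\alpha})
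\]
and
\[
\sup_x\big|N_n(x)-M\deg(x)(r_n-|x|)_+\big|\le r_n^{1-\alpha}.
\]
In particular, the walk visits every vertex infinitely often.
\end{theorem}

In the setting of Theorem~\ref{th:groups} we have
$F(t)=M\Delta\int_0^t|B(o,u)|\,du$, so $r_n\sim a_n$. Thus Theorem~\ref{th:main}
implies Theorem~\ref{th:groups}. In turn, it follows from the next two
propositions, in which $r=\ell_n(o)/M$.

\begin{proposition}\label{prop:profile}
There is a constant $\beta>0$ such that, for $M$ large, almost surely, for $n$
large, we have $r\ge n^{1/(4d)}$ and
\[
\sup_x\big|\ell_n(x)-M(r-|x|)_+\big|\le CMr^{1-\beta}.
\]
\end{proposition}

\begin{proposition}\label{prop:outer}
For $M$ large, almost surely, for $n$ large,
$\cR_n\subset B(o,r+Cr^{1-\beta}\log n)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $n$ large, $\cR_n\subset B(o,2r)$. Summing $N_n$ over this ball and using
\eqref{eq:Nl} gives $|n-F(r)|\le CMr^{d+1-\beta}$. For $t\ge2$, $F(t)$ is
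comparable to $Mt^{d+1}$ and its slope to $Mt^d$. Hence $|r-r_n|\le Cr^{1-\beta}$,
and the theorem follows with $\alpha=\beta/2$.
\end{proof}

Here is the plan. The mean flow of the walk through an edge is a truncated
gradient of $\varphi$, and the true flow has no divergence except at $o$ and
$X_n$. Without fluctuations, this would force $\varphi$ to be constant on $A$,
which is Proposition~\ref{prop:profile}. We smooth the fluctuations near $x$ on
the scale $\ell(x)/M$ (Sections~\ref{sec:bad} and~\ref{sec:whitney}). What
remains has energy of order at most $M^{7/4}$ times a weighted size $Z$ of $A$.
On the other hand, any part of $A$ which is not explained by the local time at the
root costs an energy of order $M^2$ per vertex (Section~\ref{sec:two}). For $M$
large, these two estimates bound $Z$ in terms of $\ell(o)$.

\section{Preliminary results}

\subsection{Potential theory}
For a ball $B$ and $z\in B$, let $g_B(z,\cdot)\ge0$ be the Green function. It
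vanishes outside $B$, and $\ip{\nabla g_B(z,\cdot)}{\nabla h}=h(z)$ for every $h$
vanishing outside $B$. The following facts are standard; see
Appendix~\ref{app}.

\begin{lemma}\label{lem:pot}
Let $B=B(x,r)$ with $r\ge1$.
\begin{enumerate}
\item For $z\in B$, both $\|\nabla g_B(z,\cdot)\|^2$ and $\max g_B(z,\cdot)$ are
at most $C\log^2(2r)$.
\item Let $|\theta|\le M$. If $v$ vanishes outside $B$ and
$\ip{\nabla v+\theta}{\nabla h}=0$ for all $h$ vanishing outside $B$, then
$|v|\le CMr$.
\item If $u\ge0$ is harmonic in $B(x,2r)$, then $\max_Bu\le C\min_Bu$.
\item If $u$ is harmonic in $B(x,2r)$, then
$\max_Bu^2\le Cr^{-d}\sum_{B(x,2r)}u^2$.
\end{enumerate}
\end{lemma}

\subsection{The mean flow}
Let $N(x,y)$ be the number of jumps from $x$ to $y$ among the first $n$ steps.
Its compensator is
\[
f(x,y)=L(x)+\kappa(x)\mathbf 1\{y\text{ is a parent of }x\}.
\]
Put $\xi=N-f$ and $D(x,y)=f(y,x)-f(x,y)$. For $U\subset V$, let
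\begin{align*}
\m_U(h)&=\sum_{x\in U}\sum_{y\sim x}\xi(x,y)\nabla h(x,y)\\
&=\sum_{k<n}\mathbf 1\{X_k\in U\}\Big(h(X_{k+1})
-\sum_y\mathbb P(X_{k+1}=y\mid\mathcal F_k)h(y)\Big).
\end{align*}
For fixed $U$ and $h$, this is a martingale in $n$. Summing $\nabla h$ along the
trajectory gives the pathwise identity
\begin{equation}\label{eq:balance}
\ip D{\nabla h}=\m_V(h)+h(o)-h(X_n)\qquad\text{for every }h:V\to\mathbb R.
\end{equation}

\begin{lemma}\label{lem:flow}
\begin{enumerate}
\item We have $|D-\nabla L|\le M$.
\item On every edge, $D\,\nabla\varphi\ge0$ and $|D|\le|\nabla\varphi|\le|D|+M$.
If both ends are in $A$, then $D=\nabla\varphi$.
\item If $x,y\notin A$ and $N(x,y)>0$, then $y$ is a parent of $x$ and
$\varphi(x)-\varphi(y)=M+\ell(x)-\ell(y)>\ell(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because $0\le\kappa\le M$. For (2), let
$\tau=M(1+\min\{|x|,|y|\})$. Whether or not $|x|=|y|$, we have
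$f(x,y)=(\varphi(x)-\tau)_+$ and $f(y,x)=(\varphi(y)-\tau)_+$. Moreover
$\varphi\ge\tau-M$ at both ends, and $\varphi\ge\tau$ at any end which lies in
$A$. Finally, every jump from a vertex outside $A$ has used a cookie, which
gives (3).
\end{proof}

\section{Cubes with large fluctuations}\label{sec:bad}

We use a simple form of the dyadic cubes of Christ \cite{Ch}. Let $V_0=V$, and
let $V_{k+1}$ be a maximal subset of $V_k$ whose points are at mutual distance at
least $2^{k+1}$. Map each point of $V_k$ to a nearest point of $V_{k+1}$, which
is at distance less than $2^{k+1}$. For $y\in V_k$, the \emph{cube} $Q$ with
center $y_Q=y$ and size $\rho_Q=2^k$ is the set of vertices sent to $y$ after
$k$ steps. Cubes of different sizes are regarded as distinct. The cubes of a
given size partition $V$, and these partitions are nested.

We write $aQ=B(y_Q,a\rho_Q)$, so that $y_Q\in Q\subset2Q$. We write $\rho$ for
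$\rho_Q$ when there is no ambiguity. Let $K\ge100$ be a constant, to be fixed in
Lemma~\ref{lem:fill}.

\begin{definition}\label{def:bad}
A cube $Q$ is \emph{bad} if, at some time at which $\ell\le25KM\rho$ on $2001Q$,
one of the following quantities exceeds $(M\rho)^{3/4}$ in absolute value:
\[
\m_V(g_{2000Q}(z,\cdot)),\quad \m_Q(g_{2000Q}(z,\cdot)),\quad \xi(x,y),
\]
where $z\in2000Q$, $x\in Q$ and $y\sim x$.
\end{definition}

\begin{lemma}\label{lem:prob}
Let $Q_1,\dots,Q_j$ be cubes of size $\rho$ such that the balls $2001Q_i$ are
disjoint. For $M$ large, the probability that they are all bad is at most
$\exp(-j(M\rho)^{1/3})$.
\end{lemma}

\begin{proof}
Since $\xi(x,y)=\m_{\{x\}}(\mathbf 1_y)$, Definition~\ref{def:bad} involves at most
$C\rho^d$ martingales of the form $\pm\m_U(h)$. Each has
$\|\nabla h\|^2\le C\log^2(2\rho)$, by Lemma~\ref{lem:pot}(1). The function
$b(x)=\max_{y\sim x}|\nabla h(x,y)|$ vanishes outside $2001Q$. By Hoeffding's
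lemma, for every $t>0$,
\[
\exp\Big(\pm t\,\m_U(h)-\frac{t^2}2\sum_{k<n}b(X_k)^2\Big)
\]
is a supermartingale. As long as $\ell\le25KM\rho$ on $2001Q$, the sum is at most
$\Sigma=CKM\rho\log^2(2\rho)$, by \eqref{eq:Nl}. Take $t=(M\rho)^{3/4}/\Sigma$, and
stop when $\pm\m_U(h)$ first exceeds $(M\rho)^{3/4}$. If this martingale makes $Q$
bad, the stopped value is at least $\exp((M\rho)^{3/2}/(2\Sigma))$.

Choose one such stopped supermartingale for each $Q_i$. At most one of them changes
at each step, so their product is a supermartingale. The maximal inequality and a
union bound over the choices bound the probability by
\[
\Big(C\rho^d\exp\Big(-\frac{c\,(M\rho)^{1/2}}{K\log^2(2\rho)}\Big)\Big)^j.
\qedhere
\]
\end{proof}

For $\Gamma\subset V$, let $\operatorname{cost}(\Gamma)$ be the sum of
$\rho_Q^{d+2}$ over the bad cubes which meet $\Gamma$. Put
$\Lambda_n=(\log n)^{3d+8}$. The next proof is the usual coarse-graining of
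lattice animals, as in \cite{CGGK}.

\begin{proposition}\label{prop:animal}
For $M$ large, almost surely, for $n$ large:
\begin{enumerate}
\item every bad cube meeting $B(o,n^2)$ has size at most $(\log n)^3$;
\item every connected set $\Gamma\subset B(o,n^2)$ satisfies
$\operatorname{cost}(\Gamma)\le M^{-2}|\Gamma|+\Lambda_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
At most $Cn^{2d}$ cubes of each size meet $B(o,n^2)$. So (1) follows from
Lemma~\ref{lem:prob} and the Borel--Cantelli lemma.

Fix a size $\rho$ and let $R=M^3\rho^{d+3}$. A connected set $\Gamma$ is traversed
by a path of length less than $2|\Gamma|$. It is therefore covered by
$k=\lceil2|\Gamma|/R\rceil$ balls of radius $R$, with consecutive centers within
distance $R$ and the first center in $B(o,n^2)$. There are at most
$Cn^{2d}(CR^d)^k$ such sequences of balls, and each meets at most $CkR^d$ cubes of
size $\rho$.

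Let $j=k+\lceil\log n\rceil$. By \eqref{V}, there is a constant $C_1$ such that
any $C_1j$ cubes of size $\rho$ include $j$ cubes with disjoint balls $2001Q$.
The probability that one of our sequences meets $C_1j$ bad cubes of size $\rho$
is thus at most
\[
Cn^{2d}(CR^d)^k(CR^d)^je^{-j(M\rho)^{1/3}}\le Cn^{2d}e^{-j(M\rho)^{1/3}/2}.
\]
For $M$ large, this is summable over $k\ge1$, dyadic $\rho$ and $n$. Hence, for
$n$ large,
\[
\operatorname{cost}(\Gamma)\le\sum_{\rho\le(\log n)^3}C\rho^{d+2}
\Big(\frac{|\Gamma|}{M^3\rho^{d+3}}+\log n\Big)\le M^{-2}|\Gamma|+\Lambda_n.
\qedhere
\]
\end{proof}

The rest of the proof is deterministic. We fix a large time $n$ at which the
conclusions of Proposition~\ref{prop:animal} hold.

\section{A Whitney decomposition adapted to the walk}\label{sec:whitney}

\subsection{Three types of cubes}
Define the local scale
\[
s(x)=\max\Big\{1,\ \max_z\Big(\frac{\ell(z)}{KM}-\frac{\dist(x,z)}{100}\Big)\Big\}.
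\]
This function is bounded and $\frac1{100}$-Lipschitz, and $\ell\le KMs$. Among the
cubes containing a given vertex, take the largest one with $s(y_Q)\ge\rho_Q$. The
cubes so obtained partition $V$, and we call them \emph{Whitney cubes}. Comparing
a Whitney cube with the next larger cube gives $\rho\le s(y_Q)\le3\rho$. Therefore
\begin{equation}\label{eq:whitney}
\rho/2\le s\le4\rho\ \text{ on }50Q,\qquad \ell\le25KM\rho\ \text{ on }2001Q.
\end{equation}
By the first bound and \eqref{V}, each vertex lies in at most $C$ of the balls
$50Q$. By the second, if a Whitney cube is not bad, then all the quantities in
Definition~\ref{def:bad} are at most $(M\rho)^{3/4}$ in absolute value at time $n$.

A Whitney cube $Q$ is \emph{spoiled} if $50Q\subset1000Q'$ for some bad Whitney
cube $Q'$ which meets $\cR_n$. We allow $Q'=Q$. By \eqref{V} and bounded overlap,
the cubes spoiled by a given $Q'$ satisfy
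\begin{equation}\label{eq:spoil}
\rho_Q\le C\rho_{Q'},\qquad\sum_Q\rho_Q^{d+2}\le C\rho_{Q'}^{d+2}.
\end{equation}
A Whitney cube which is not spoiled is called \emph{small} if $\rho=1$ and
\emph{clean} if $\rho\ge2$.

\begin{lemma}\label{lem:fill}
One can choose $K$ so that the following holds for $M$ large.
\begin{enumerate}
\item If a Whitney cube $Q$ is not bad, there is a function $w$ with
$|w|\le2(M\rho)^{3/4}$ such that $\ip{D-\nabla w}{\nabla h}=0$ for all $h$
vanishing outside $2000Q$.
\item If $Q$ is clean, then $\ell\ge10M\rho$ on $50Q$. In particular
$50Q\subset A$ and $Q$ is not bad.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=g_{2000Q}$, and let $w$ be the solution of the equation in (1) which
vanishes outside $2000Q$. By \eqref{eq:balance},
\[
w(z)=\m_V(g(z,\cdot))+g(z,o)-g(z,X_n).
\]
This proves (1).

Still assuming that $Q$ is not bad, let $v$ be as in Lemma~\ref{lem:pot}(2) with
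$B=2000Q$ and $\theta=D-\nabla L$. The function $u=L-w-v$ is harmonic in $2000Q$
and equals $L$ outside, so $u\ge0$. Also $|u-\ell|\le CM\rho$. By
Lemma~\ref{lem:pot}(3),
\begin{equation}\label{eq:harnack}
\max_{1000Q}\ell\le C_H\Big(\min_{1000Q}\ell+M\rho\Big),
\end{equation}
where the constant $C_H$ does not depend on $K$. We fix $K=\max\{100,12C_H\}$.

Now let $Q$ be clean. Since $s(y_Q)>1$, there is a vertex $z$ with
\[
a:=\frac{\ell(z)}{KM}=s(y_Q)+\frac{\dist(y_Q,z)}{100}.
\]
The Lipschitz property gives $s(z)=a$. So the Whitney cube $Q'$ containing $z$
satisfies $\rho_{Q'}/2\le a\le4\rho_{Q'}$. It meets $\cR_n$ at $z$, and
$50Q\subset B(z,100a)\subset1000Q'$. As $Q$ is not spoiled, $Q'$ is not bad.
Applying \eqref{eq:harnack} to $Q'$, we get on $50Q$
\[
\ell\ge KMa/C_H-2Ma\ge10Ma\ge10M\rho_Q.
\]
In particular $Q$ meets $\cR_n$. It is therefore not bad, since otherwise it would
spoil itself.
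\end{proof}

\subsection{Smoothing the fluctuations}

\begin{lemma}\label{lem:smooth}
For each clean cube $Q$ there is a function $\psi_Q$, vanishing outside $7Q$, such
that $|\psi_Q|\le(M\rho)^{3/4}$ and, for every $h$,
\[
\big|\m_Q(h)-\ip{\nabla\psi_Q}{\nabla h}\big|
\le CM^{3/4}\rho^{d/2-1/4}\,\|\nabla h\|_{21Q}.
\]
\end{lemma}

\begin{proof}
Put $\delta=(M\rho)^{3/4}$. Let $u(z)=\m_Q(g_{2000Q}(z,\cdot))$ on $2000Q$ and
$u=0$ elsewhere. Then $|u|\le\delta$, and $\ip{\nabla u}{\nabla h}=\m_Q(h)$ for
all $h$ vanishing outside $2000Q$. In particular, $u$ is harmonic in
$2000Q\setminus3Q$.

Let $U=\{6\rho\le\dist(\cdot,y_Q)\le7\rho\}$. Choose a $\rho^{-1}$-Lipschitz
function $\zeta$, equal to $1$ on $U$ and supported in $8Q\setminus5Q$. As
$\ip{\nabla u}{\nabla(\zeta^2u)}=0$, we have
\[
\|\nabla u\|_U^2\le\|\nabla(\zeta u)\|^2
=\sum_{\{x,y\}\in E}u(x)u(y)\nabla\zeta(x,y)^2\le C\delta^2\rho^{d-2}.
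\]
Let $\chi=\min\{1,(7-\dist(\cdot,y_Q)/\rho)_+\}$ and $\psi_Q=\chi u$. We may assume
that $h_{7Q}=0$. Since $\chi=1$ on $3Q$, we have
$\m_Q(h)=\m_Q(\chi h)=\ip{\nabla u}{\nabla(\chi h)}$. Writing $\hat h$ for the
average of $h$ over the two ends of an edge, we obtain
\[
\m_Q(h)-\ip{\nabla\psi_Q}{\nabla h}
=\ip{\nabla\chi}{\hat h\,\nabla u-\hat u\,\nabla h}.
\]
Here $|\nabla\chi|\le1/\rho$, and $\nabla\chi$ vanishes unless both ends are in
$U$. By the Cauchy--Schwarz inequality and \eqref{P} on $7Q$, the right-hand side
is at most $C\delta\rho^{d/2-1}\|\nabla h\|_{21Q}$ in absolute value.
\end{proof}

Define
\[
\psi=\sum_{Q\text{ clean}}\psi_Q,\qquad\bphi=\varphi-\psi,\qquad
\bar D=D-\nabla\psi.
\]
By bounded overlap and Lemma~\ref{lem:fill}(2), for $M$ large,
\begin{equation}\label{eq:psi}
|\psi|\le C(Ms)^{3/4},\qquad|\psi|\le\ell,\qquad\bphi(x)\ge M|x|.
\end{equation}
If $\psi(x)\ne0$, then $x$ and all its neighbors lie in $A$. Hence
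\emph{Lemma~\ref{lem:flow}(2) and (3) remain true with $\bar D,\bphi$ in place of
$D,\varphi$.}

\section{Two energy estimates}\label{sec:two}

Let $E_1$ be the set of edges with at least one end in $A$. For $U\subset V$,
define
\begin{align*}
\cE(U)&=\sum_{e\in E_1:\ e\cap U\ne\emptyset}\bar D(e)^2,&
Z(U)&=\sum_{x\in A\cap U}s(x)^{-1/2},\\
S(U)&=\sum_{Q\text{ spoiled}:\ 50Q\subset U}\rho_Q^{d+2},&
Y(U)&=\big|\{x\in U:N(x)\ge1,\ \dist(x,A)>2\}\big|.
\end{align*}
We omit $U$ when $U=V$. By Lemma~\ref{lem:fill}(2) and bounded overlap,
\begin{equation}\label{eq:cleansum}
\sum_{Q\text{ clean}:\ 50Q\subset U}\rho_Q^{d-1/2}\le CZ(U).
\end{equation}

\subsection{An upper bound on the energy}

\begin{proposition}\label{prop:energy}
Let $\lambda\ge0$ and $h=(\bphi-\lambda)_+$. Suppose that $U$ contains $50Q$ for
every Whitney cube $Q$ such that $h\not\equiv0$ on $50Q$. Suppose also that
$\bphi\ge\lambda$ on $B(x,2)$ for every $x\in W$. Then
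\[
\cE(W)+M\,Y(W)\le C\big(h(o)+M^{7/4}Z(U)+M^2S(U)\big).
\]
\end{proposition}

\begin{proof}
Put
\[
I_1=\sum_{e\in E_1}\bar D(e)\nabla h(e),\qquad
I_0=\sum_{x,y\notin A}N(x,y)\big(h(x)-h(y)\big).
\]
By Lemma~\ref{lem:flow}, all the terms of both sums are nonnegative. In
\eqref{eq:balance}, recombine $f+\xi=N$ on the edges outside $E_1$, and subtract
$\ip{\nabla\psi}{\nabla h}$ from both sides. Since $h(X_n)\ge0$, we get
\begin{equation}\label{eq:I}
I_1+I_0\le h(o)+\sum_{Q\text{ clean}}\big(\m_Q(h)-\ip{\nabla\psi_Q}{\nabla h}\big)
+{\sum}'\xi(x,y)\nabla h(x,y).
\end{equation}
The last sum is over the pairs $(x,y)$ with $\{x,y\}\in E_1$ and $x$ in a small or
spoiled cube.

On edges inside $A$ we have $(\nabla h)^2\le\bar D\nabla h$. By
Lemma~\ref{lem:smooth}, bounded overlap and \eqref{eq:cleansum}, the sum over clean
cubes is at most $I_1/4+CM^{3/2}Z(U)$.

On every edge, $|\nabla h|\le|\bar D|+M$, and thus
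$|\nabla h|\le(\bar D\nabla h)^{1/2}+M$. It follows that
\[
|\xi\,\nabla h|\le\tfrac18\bar D\nabla h+2\xi^2+M|\xi|.
\]
Only pairs with $\nabla h\ne0$ contribute. If $x$ is in a small cube, then either
$x\notin\cR_n$ and $\xi(x,y)=0$, or the cube is not bad and
$|\xi(x,y)|\le M^{3/4}$. Such an edge has an end in $A\cap U$ at which $s\le4$, so
there are at most $CZ(U)$ of these pairs. If $x$ is in a spoiled cube, then
$|\xi(x,y)|\le N(x)\le CM\rho$. So the last sum in \eqref{eq:I} is at most
$I_1/4+CM^{7/4}Z(U)+CM^2S(U)$. This bounds $I_1/2+I_0$ as required.

It remains to compare $I_1$ and $I_0$ with $\cE(W)$ and $Y(W)$. On the edges meeting
$W$ we have $\nabla h=\nabla\bphi$, so $I_1\ge\cE(W)$. Let $x$ be counted in
$Y(W)$. The walk has jumped from $x$ to a parent $x'\notin A$. If
$\ell(x')\le M/2$, this jump contributes at least $M/2$ to $I_0$. Otherwise the
walk has jumped from $x'$ to a parent $x''\notin A$, and that jump contributes at
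least $\ell(x')>M/2$. Degrees are bounded, so $I_0\ge cM\,Y(W)$.
\end{proof}

\subsection{A lower bound on the energy}

\begin{lemma}\label{lem:osc}
If $Q$ is clean, then
\[
\max_{3Q}\varphi-\min_{3Q}\varphi
\le C\big(\rho^{2-d}\cE(50Q)\big)^{1/2}+C(M\rho)^{3/4}.
\]
\end{lemma}

\begin{proof}
Inside $50Q$ we have $D=\nabla\varphi$ and $\bar D=\nabla\bphi$. With $w$ as in
Lemma~\ref{lem:fill}(1), the function $\varphi-w$ is harmonic in $6Q$. There it
differs from both $\varphi$ and $\bphi$ by at most $C(M\rho)^{3/4}$. Apply
Lemma~\ref{lem:pot}(4) to $\varphi-w-\bphi_{6Q}$, and then \eqref{P} to $\bphi$.
\end{proof}

Let $\eta>0$ be a small constant. A Whitney cube is \emph{regular} if it is not
spoiled and $\cE(50Q)\le\eta^2M^2\rho^d$. Suppose that $z\in A$ lies in a regular
cube $Q$ and that $|z|\ge\rho$. Let $z'$ be at distance $\rho$ from $z$ on a
geodesic to $o$. We claim that, for $\eta$ small and $M$ large,
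\begin{equation}\label{eq:step}
\ell(z')\ge\ell(z)+M\rho/2.
\end{equation}
If $Q$ is clean, this follows from Lemma~\ref{lem:osc} and the identity
$\ell(z')-\ell(z)=M\rho+\varphi(z')-\varphi(z)$. If $Q$ is small, then $z'$ is a
parent of $z$ and
\[
|\ell(z)-L(z')|=|D(z',z)|\le\eta M+CM^{3/4}\le M/2.
\]
So $L(z')>0$ and $\ell(z')=M+L(z')\ge\ell(z)+M/2$. This proves \eqref{eq:step},
and we fix $\eta$.

Starting from $z_0=x\in A$, iterate the map $z\mapsto z'$ for as long as it is
defined. We call the resulting finite sequence $(z_j)$ the \emph{descent} of $x$,
and denote by $Q_j$ the Whitney cube of $z_j$. The descent is \emph{blocked} if its
last cube is not regular, and \emph{complete} otherwise. By \eqref{eq:step}, each
$z_j$ lies in $A$, and
\begin{equation}\label{eq:cone}
\dist(x,z_j)\le2\ell(z_j)/M\le8K\rho_{Q_j},\qquad\text{so that }x\in10KQ_j.
\end{equation}
Put $\sigma=s(o)$. The last cube $Q$ of a complete descent has $o\in3Q$. Its size is
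therefore comparable to $\sigma$, and $|x|\le C\sigma$.

\begin{proposition}\label{prop:volume}
\begin{enumerate}
\item For $W\subset V$, the number of $x\in A$ whose descent is blocked at a cube
with $50Q\subset W$ is at most $C(M^{-2}\cE(W)+S(W))$.
\item There is a constant $\gamma\in(0,\frac12]$ such that the sum of $s(x)^{-1/2}$
over the $x\in A$ with a complete descent is at most $C\sigma^{d-\gamma}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:cone}, at most $C\rho^d$ descents are blocked at a given cube. That
cube is spoiled or satisfies $\rho^d\le(\eta M)^{-2}\cE(50Q)$. Bounded overlap
gives (1).

For (2), we use a maximal function argument of Bojarski \cite{Bo}, in the way it
is used for porous sets in \cite{KR}. There is a ball $U=B(o,C\sigma)$ which contains
$10KQ$ for every cube $Q$ occurring in a complete descent. Let
$\mathcal N=\sum_Q\mathbf 1_{10KQ}$, where the sum is over these cubes.

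Let $q\ge2$, let $q'$ be its conjugate exponent, and let $u\ge0$ with
$\|u\|_{q'}=1$. By \eqref{V}, the uncentered Hardy--Littlewood maximal function
$u^*$ satisfies $\|u^*\|_{q'}\le Cq$. Using bounded overlap,
\[
\sum_x\mathcal N(x)u(x)\le C\sum_Q\sum_{x\in B(y_Q,\rho_Q)}u^*(x)
\le C\sum_{x\in U}u^*(x)\le Cq|U|^{1/q}.
\]
Hence $\|\mathcal N\|_q\le Cq|U|^{1/q}$. Expanding the exponential gives
$\sum_{x\in U}e^{c\mathcal N(x)}\le C\sigma^d$.

Along a complete descent from $x$, the size of the cube starts at most at $2s(x)$
and ends at least at $\sigma/4$. By \eqref{eq:whitney}, it grows by a factor at most
$8$ at each step. So \eqref{eq:cone} gives
$\mathcal N(x)\ge\log_8(\sigma/s(x))-1$. For some $\gamma\in(0,\frac12]$, the sum of
$(\sigma/s(x))^\gamma$ over these $x$ is therefore at most $C\sigma^d$. We conclude
with $s^{-1/2}\le s^{-\gamma}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:profile} and Proposition~\ref{prop:outer}}

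\subsection{Recurrence and local times: proof of Proposition~\ref{prop:profile}}

We first bound $S$. Whenever the walk enters a new Whitney cube, join the entrance
point by a geodesic to the first visited point of the cube it has just left.
Together with $o$, these geodesics form a connected set $\Gamma\subset B(o,n^2)$
which meets every visited Whitney cube. Adjacent Whitney cubes have comparable
sizes, so $|\Gamma|\le C\sum_Q\rho_Q$, where the sum is over the visited Whitney
cubes.

In this sum, the clean cubes contribute at most $CZ$, by \eqref{eq:cleansum}, and
the spoiled cubes at most $S$. A visited small cube is a single vertex. This vertex
is counted in $Y$, or equals $X_n$, or is within distance $2$ of a point of $A$ at
which $s\le4$. Thus $|\Gamma|\le C(Z+Y+S+1)$.

We now combine Proposition~\ref{prop:animal} with \eqref{eq:spoil}, apply
Proposition~\ref{prop:energy} with $\lambda=0$ and $U=W=V$, and apply
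Proposition~\ref{prop:volume}. This gives
\begin{align*}
S&\le CM^{-2}(Z+Y+S)+C\Lambda_n,\\
\cE+MY&\le C\big(M\sigma+M^{7/4}Z+M^2S\big),\\
Z&\le C\big(\sigma^{d-\gamma}+M^{-2}\cE+S\big).
\end{align*}
For $M$ large, the first two lines give
$M^{-2}\cE+M^{-1}Y+S\le C(\sigma+M^{-1/4}Z+\Lambda_n)$. Inserting this in the third
line, we obtain
\begin{equation}\label{eq:key}
Z+M^{-2}\cE+M^{-1}Y+S\le C\Theta,\qquad\text{where }
\Theta=\sigma^{d-\gamma}+\Lambda_n.
\end{equation}
Every Whitney cube has size at most $1+CZ+S$, so $\max s\le C\Theta$. Hence
$|A|\le C\Theta^2$ and $|\cR_n|\le CM\Theta^2$. By \eqref{eq:Nl},
$n\le CM^2\Theta^3$. For $n$ large we deduce that
\[
\sigma\ge n^{1/(4d)}\qquad\text{and}\qquad\cE\le CM^2\sigma^{d-\gamma}.
\]

Let $\beta=\gamma/(d+2)\le\frac18$ and $\omega=\sigma^{1-\beta}$. Spoiled cubes
have size at most $C(\log n)^3$. So a Whitney cube with $\rho\ge\omega$ is clean.
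It satisfies $\cE(50Q)\le C\sigma^{-2\beta}M^2\rho^d$, and is therefore regular. By
Lemma~\ref{lem:osc}, $\varphi$ varies by at most $CM\rho\sigma^{-\beta}$ on $3Q$.
The cube of $o$ is of this kind, so Lemma~\ref{lem:fill}(2) gives
$2\sigma\le r\le K\sigma$, where $r=\ell(o)/M$.

Suppose that $\ell(x)\ge4KM\omega$. Since $\ell$ increases along the descent of
$x$, all its cubes have size at least $\omega$, and the descent is complete. The
sizes of its cubes add up to at most $|x|+C\sigma\le C\sigma$. Hence
$|\varphi(x)-\varphi(o)|\le C_2M\omega$ for a constant $C_2$. In other words,
\begin{equation}\label{eq:high}
\ell(x)\ge4KM\omega\quad\Longrightarrow\quad
\big|\ell(x)-M(r-|x|)\big|\le C_2M\omega.
\end{equation}
Conversely, we show by induction on $|x|$ that $\ell(x)\ge4KM\omega$ whenever
$|x|\le r-(C_2+4K^2)\omega$. This holds at $o$. If it holds at a parent $x'$ of $x$,
then $\ell(x')\ge4K^2M\omega$ by \eqref{eq:high}. The cube of $x'$ then has size at
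least $K\omega$, and Lemma~\ref{lem:fill}(2) gives $\ell(x)\ge10KM\omega$.

Thus, at every vertex not covered by \eqref{eq:high}, both $\ell(x)$ and
$M(r-|x|)_+$ are at most $CM\omega$. This proves
Proposition~\ref{prop:profile}.\qed

\subsection{The outer radius: proof of Proposition~\ref{prop:outer}}

Let $|x|\ge r$. Since $(r-|z|)_+\le\dist(x,z)$ and $K\ge100$,
Proposition~\ref{prop:profile} gives $s(x)\le C\omega$. It also gives
$s\le C\sigma$ everywhere, so $|\psi|\le CM\omega$ by \eqref{eq:psi}.

Let $T=C_3\omega$. Fix $t\ge r$ and put $H_j=\{x:|x|\ge t+jT\}$. If the constant
$C_3$ is large enough, then:
\begin{enumerate}
\item[(a)] for every Whitney cube $Q$ such that $50Q$ meets $H_0$, the ball $50Q$
has diameter at most $T/4$;
\item[(b)] $M|x|\le\bphi(x)\le M\max\{|x|,r\}+MT/4$ for all $x$;
\item[(c)] the descent of any $x\in A\cap H_1$ is blocked within distance $T/4$
of $x$.
\end{enumerate}
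For (c), note that while $z_j\in H_0$, both $\dist(x,z_j)$ and $\rho_{Q_j}$ are at
most $C\omega$, by \eqref{eq:cone}. So the descent never leaves $H_0$, and it
cannot be complete.

Define $\Phi(t)=|A\cap H_0|+M^{-1}Y(H_0)$. We claim that
\begin{equation}\label{eq:halve}
\Phi(t+6T)\le\Phi(t)/2.
\end{equation}
A cube counted in $S(H_3)$ is spoiled by a bad cube of size at most $(\log n)^3$,
which must meet $\cR_n\cap H_2$. Let $\Gamma$ be a connected component of
$\cR_n\cap H_1$ which meets $H_2$. The range is connected and contains $o$, so
$|\Gamma|\ge T-1\ge M^2\Lambda_n$. By Proposition~\ref{prop:animal},
$\operatorname{cost}(\Gamma)\le2M^{-2}|\Gamma|$. Every vertex of $\Gamma$ other
than $X_n$ is counted in $Y(H_0)$ or is within distance $2$ of $A\cap H_0$. The
total size of these components is thus at most $CM\Phi(t)$, and \eqref{eq:spoil}
gives
\[
S(H_3)\le CM^{-1}\Phi(t).
\]
By (a) and (b), Proposition~\ref{prop:energy} applies with $\lambda=M(t+4T)$,
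$U=H_3$ and $W=H_5$, and we have $h(o)=0$. Hence
\[
M^{-2}\cE(H_5)+M^{-1}Y(H_5)\le CM^{-1/4}Z(H_3)+CS(H_3)\le CM^{-1/4}\Phi(t).
\]
By (a), (c) and Proposition~\ref{prop:volume}(1),
\[
|A\cap H_6|\le C\big(M^{-2}\cE(H_5)+S(H_5)\big)\le CM^{-1/4}\Phi(t).
\]
This proves \eqref{eq:halve} for $M$ large.

Finally, $\Phi(r)\le n+1$ and $M\Phi$ is integer-valued. So $\Phi(t)=0$ for some
$t\le r+CT\log n$, and then $\cR_n\subset B(o,t+3)$. This proves
Proposition~\ref{prop:outer}.\qed

\appendix

\section{Proof of Lemma~\ref{lem:pot}}\label{app}

Items (3) and (4) are the elliptic Harnack inequality and the mean value
inequality. They hold on every graph of bounded degree with volume doubling and a
Poincar\'e inequality, with constants depending only on those in the assumptions
\cite{De97,De99,CG}.

For (1) and (2), we use the Faber--Krahn inequality
\begin{equation}\label{eq:FK}
\sum_xh(x)^2\le C\,|\operatorname{supp}h|^{2/d}\,\|\nabla h\|^2.
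\end{equation}
To prove it, cover $V$ by balls of radius $(2C_0|\operatorname{supp}h|)^{1/d}$ whose
triples have bounded overlap. The function $h$ vanishes on at least half of each
ball $B'$, so $\sum_{B'}h^2\le2\sum_{B'}(h-h_{B'})^2$. It remains to apply \eqref{P}
and sum over the balls.

\begin{proof}[Proof of (1)]
Let $h$ vanish outside $B$, and let $z\in B$. By \eqref{V} and \eqref{P}, the
averages of $h$ on $B(z,2^k)$ and $B(z,2^{k+1})$ differ by at most
$C2^{k(1-d/2)}\|\nabla h\|\le C\|\nabla h\|$. Likewise
$|h(z)-h_{B(z,1)}|\le C\|\nabla h\|$. By \eqref{eq:FK}, the average on $B(z,2^k)$ is
at most $C\|\nabla h\|$ in absolute value once $2^k\ge r$. Thus
$|h(z)|\le C\log(2r)\|\nabla h\|$. Apply this to $h=g_B(z,\cdot)$, for which
$\max h=h(z)=\|\nabla h\|^2$.
\end{proof}

\begin{proof}[Proof of (2)]
This is Stampacchia's argument \cite{St}. For $t\ge0$, let $a(t)=|\{v>t\}|$ and
$h=(v-t)_+$. Then
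\[
\|\nabla h\|^2\le\ip{\nabla v}{\nabla h}=-\ip\theta{\nabla h}
\le CMa(t)^{1/2}\|\nabla h\|.
\]
By \eqref{eq:FK}, $(t'-t)^2a(t')\le CM^2a(t)^{1+2/d}$ for $t'>t$. So $a$ is at
least halved when $t$ increases by $CMa(t)^{1/d}$. Summing a geometric series gives
$v\le CM|B|^{1/d}\le CMr$. The same argument applies to $-v$.
\end{proof}

\end{document}
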